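\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A note on the exact cost of strong similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a completely bounded (c.b.) unital homomorphism from an operator algebra $A$ to a von Neumann algebra $N$. Let $s(u)$ be the least value of $\|S\|\|S^{-1}\|$ over the invertible $S\in N$ such that $Su(.)S^{-1}$ is completely contractive. For every non-injective $N$ we find all the possible pairs $(\|u\|_{cb},s(u))$ when $A$ is $C^*(\F_n)$ or the disc algebra. For properly infinite $N$ we do the same for every separable infinite dimensional $C^*$-algebra or uniform algebra. In each case either the sharp bound is $s(u)\le\|u\|_{cb}^2$, or $s(u)$ takes all values in $[\|u\|_{cb},\infty]$ as soon as $\|u\|_{cb}>1$. In particular every non-injective von Neumann algebra, finite or not, contains an operator that is similar to a contraction, but not by a similarity in the algebra. For $C^*(\F_n)$ and the disc algebra, $s(u)$ is also the least cb-norm of a lifting of $u$ to a $C^*$-algebra with the WEP.
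\end{abstract}

In this note operator algebras and homomorphisms are unital. For a c.b. homomorphism $u:A\to N$ with values in a von Neumann algebra we set
$$s(u)=\inf\{\|S\|\|S^{-1}\| \mid S\in N \text{ invertible},\ \|Su(.)S^{-1}\|_{cb}=1\},$$
with $\inf\emptyset=\infty$. One speaks of \emph{strong similarity} when $s(u)<\infty$. By the theorems of Haagerup \cite{Ha1} and Paulsen \cite{Pa}, $s(u)=\|u\|_{cb}$ when $N=B(H)$, and hence whenever $N$ is injective. When $A$ is a $C^*$-algebra, $s(u)$ is the mb-norm of $u$ \cite[Th.~2.2]{P}.

The main result of Pisier's note \cite{P} is a c.b. homomorphism $u:C^*(\F_\infty)\to B(H)\vt L(\F_\infty)$ with $s(u)=\infty$, which has no c.b. lifting to a $C^*$-algebra with the weak expectation property (WEP). Two general results are known.
\begin{itemize}
\item A $C^*$-algebra $A$ is nuclear iff $s(u)<\infty$ for all $N$ and all c.b. $u:A\to N$ (Pisier \cite{toho}).
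\item $N$ is the direct sum of a finite algebra and an injective one iff $s(u)<\infty$ for all $C^*$-algebras $A$ and all c.b. $u:A\to N$ (Pisier and Roydor \cite[Th.~13.4]{PR}).
\end{itemize}
Both statements are qualitative, and in each of them one of the two algebras is allowed to vary. We will fix both algebras and compute the set
$$\Sigma(A,N)=\{(\|u\|_{cb},s(u)) \mid u:A\to N \text{ a c.b. homomorphism}\}.$$
It is trivially included in
$$\Sigma_\infty=\{(1,1)\}\cup\{(K,L)\mid 1<K<\infty,\ K\le L\le\infty\}.$$
The only other set that appears is
$$\Sigma_2=\{(K,L)\mid 1\le K\le L\le K^2<\infty\}.$$

\begin{thm}\label{tA}
Let $N$ be any non-injective von Neumann algebra.
\begin{itemize}
\item[{\rm(i)}] For the disc algebra, $\Sigma(A(\DD),N)=\Sigma_\infty$.
\item[{\rm(ii)}] $\Sigma(C^*(\Z),N)=\Sigma_2$.
\item[{\rm(iii)}] Let $2\le n\le\infty$. Then $\Sigma(C^*(\F_n),N)=\Sigma_2$ if the properly infinite summand of $N$ is injective (or zero), and $\Sigma(C^*(\F_n),N)=\Sigma_\infty$ otherwise.
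\end{itemize}
\end{thm}

\begin{thm}\label{tB}
Let $N$ be properly infinite and not injective. Let $A$ be a $C^*$-algebra or a uniform algebra, separable and infinite dimensional. Then $\Sigma(A,N)=\Sigma_2$ if $A$ is a nuclear $C^*$-algebra, and $\Sigma(A,N)=\Sigma_\infty$ in all other cases.
\end{thm}

By (i), \emph{$N$ is injective iff every $T\in N$ that is similar to a contraction is similar to one by an invertible element of $N$}. Thus the exception made for finite algebras in \cite{PR} disappears for the disc algebra. We get for instance a c.b. homomorphism into $L(\F_2)$ itself with neither a strong similarity nor a c.b. lifting to a WEP algebra (see Corollary~\ref{lift}).

For $C^*$-algebraic domains, the bound $s(u)\le\|u\|^2$ is classical when $N$ is finite \cite{VZ} or $A$ is nuclear \cite{Bu,Ch,Ha2}. By (ii), there is no non-injective $N$, and no value of $\|u\|_{cb}$, for which its consequence $s(u)\le \|u\|_{cb}^2$ can be improved.

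In \S\ref{s1} we construct three families of examples, with values in algebras of the form $B(H)\vt Q$. In \S\ref{s2} we place these algebras inside a given $N$. The theorems are proved in \S\ref{s3}.

\section{Examples of c.b. homomorphisms}\label{s1}

For a finite family of operators we write $\|y\|_R=\|\sum y_jy_j^*\|^{1/2}$ and $\|y\|_C=\|\sum y_j^*y_j\|^{1/2}$. Tensor norms are spatial. We use the two inequalities
\begin{equation}\label{rc}
\Big\|\sum\alpha_j\otimes\beta_j\Big\|\le\|\alpha\|_R\|\beta\|_C ,
\end{equation}
\begin{equation}\label{cs}
\Big\|\sum\alpha_j\otimes\beta_j\Big\|\le\Big\|\sum\alpha_j\otimes\bar\alpha_j\Big\|^{1/2}\Big\|\sum\beta_j\otimes\bar\beta_j\Big\|^{1/2},
\end{equation}
the second of which is Haagerup's \cite[Lemma 2.4]{Ha3}. For unitaries $y_1,\dots,y_n$ let
$$\lambda(y)=\frac1n\Big\|\sum y_j\otimes\bar y_j\Big\|.$$
This is the norm of $\xi\mapsto n^{-1}\sum y_j\xi y_j^*$ on the Hilbert--Schmidt operators. The family of the $n^r$ products of length $r$ satisfies $\lambda\le\lambda(y)^r$.

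An absolute constant $0<\lambda_0<1$ will be fixed in Lemma~\ref{five}. We call a von Neumann algebra $Q$ \emph{expanding} if it has a separable predual and a faithful normal tracial state $\tau$, and contains five unitaries with $\lambda\le\lambda_0$. In the examples below the Hilbert space $H$ is chosen before $Q$. This order matters when $N$ is finite.

\subsection*{Reaching the square}

\begin{pro}\label{p1}
Let $K>1$ and $1\le L<K^2$. There is an integer $k$ with the following property. Let $\sigma:A\to B(H)$ be a representation of a $C^*$-algebra such that $\sigma(A)''$ contains $k$ mutually orthogonal non-zero projections. Then for any expanding $Q$ there is a homomorphism $u:A\to B(H\otimes\CC^k)\vt Q$ with $\|u\|_{cb}\le K$ and $s(u)=L$.
\end{pro}

\begin{proof}
Let $t=\sqrt L<K$. Choose $\vp>0$ with $t(1+\vp)+t^2\vp\le K$, then $r$ with $\lambda_0^r\le\vp^2$, and let $k=2\cdot5^r$. The products of length $r$ and their negatives give unitaries $y_1,\dots,y_k\in Q$ with $\lambda(y)\le\vp^2$ and $\sum y_j=0$.

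Let $p_j$ be the given projections, $\xi_j\in p_jH$ unit vectors, and $\zeta_j=\xi_j\otimes e_j\in H\otimes\CC^k$. Let $\pi=\sigma\otimes1\otimes1$. The columns
$$V=k^{-1/2}\sum\zeta_j\otimes1,\qquad W=k^{-1/2}\sum\zeta_j\otimes y_j$$
are isometries with $V^*W=0$. With $p=VV^*$ and $q=WW^*$ we set
$$S_z=zp+(1-p-q)+z^{-1}q,\qquad u=S_t\pi(.)S_t^{-1}.$$

Let $X$ be the image under $Id\otimes\pi$ of a contraction in $M_n(A)$. Then $V^*XW=k^{-1}\sum\alpha_j\otimes y_j$ for some contractions $\alpha_j\in M_n$. So $\|pXq\|\le\vp$ by \eqref{cs}. The function $z^{-1}(S_zXS_z^{-1}-z^2pXq)$ is a polynomial in $z^{-1}$, of norm at most $1+\vp$ on the unit circle. The maximum principle at $z=t$ gives $\|u\|_{cb}\le t(1+\vp)+t^2\vp\le K$.

Clearly $s(u)\le t^2$. Conversely, let $R$ be an invertible element of the target such that $Ru(.)R^{-1}$ is a $*$-homomorphism. Normalize it so that $1\le R^*R\le c$, where $c=(\|R\|\|R^{-1}\|)^2$. Then $Z=S_tR^*RS_t$ commutes with $\pi(A)$, and hence with the $p_j\otimes1\otimes1$. So the elements $Z_{ij}=(\zeta_i\otimes1)^*Z(\zeta_j\otimes1)\in Q$ vanish for $i\ne j$, and
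$$t^2\le\tau(V^*ZV)=\frac1k\sum\tau(Z_{jj})=\frac1k\sum\tau(y_j^*Z_{jj}y_j)=\tau(W^*ZW)\le ct^{-2}.$$
Therefore $s(u)=t^2=L$.
\end{proof}

The other two families are triangular, as in \cite{P,toho}. Given a completely contractive homomorphism $\pi:A\to\cl M\subset B(\cl H)$ and $Y\in\cl M$, let
\begin{equation}\label{tri}
u_t(a)=\begin{pmatrix}\pi(a)&t[\pi(a),Y]\\0&\pi(a)\end{pmatrix}\in M_2(\cl M)\qquad(t\ge0).
\end{equation}
This is the conjugate of $\pi\oplus\pi$ by $\left(\begin{smallmatrix}1&-tY\\0&1\end{smallmatrix}\right)\in M_2(\cl M)$. So $\|u_t\|_{cb}$ and $s(u_t)$ are finite, continuous in $t$, and equal to $1$ at $t=0$. For any $Y'\in B(\cl H)$ commuting with $\pi(A)$ we have
\begin{equation}\label{up}
\|u_t\|_{cb}\le1+2t\|Y-Y'\|.
\end{equation}

\subsection*{Jordan blocks}

Let $J$ be the Jordan block on $\CC^{d+1}$, so that $Je_l=e_{l+1}$ for $0\le l<d$ and $Je_d=0$. The next example uses the row and column splitting of \cite{P}, with lacunary powers of $J$ in place of free generators. Up to a flip these powers are Hankel matrices of the kind used in \cite{P2}.

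\begin{pro}\label{p2}
Let $K>1$ and $1\le L<\infty$. There is an integer $d$ with the following property. Let $A$ be a commutative operator algebra, $E\neq0$ a Hilbert space, $H=\CC^{d+1}\otimes E$, and $\sigma:A\to B(H)$ a completely contractive homomorphism. Assume that $J\otimes1$ is in the weak* closure of $\{\sigma(a)\mid\|a\|\le1\}$. Then for any expanding $Q$ there is a homomorphism $u:A\to M_2(B(H)\vt Q)$ with $\|u\|_{cb}\le K$ and $s(u)=L$.
\end{pro}

\begin{proof}
Let $\vp=(K-1)/(8L)$. Choose $r\geq 1$ with $\lambda_0^r\le\vp^2$, and let $n=5^r$ and $d=3^n$. Let $Q$ act on $L_2(Q)$, and take unitaries $y_1,\dots,y_n\in Q$ with $\lambda(y)\le\vp^2$. We omit the factor $1_E$ from the notation. With $\pi=\sigma\otimes1$ we will find $Y$ such that
\begin{equation}\label{goal}
\|u_t\|_{cb}\le1+4t\quad\text{and}\quad s(u_t)\ge t/(2\vp).
\end{equation}
By continuity, some $t\le(K-1)/4$ then gives the result.

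By \eqref{rc} and \eqref{cs}, the map $e_{1j}\oplus e_{j1}\mapsto y_j$ has cb-norm at most $\vp\sqrt n$. Extend it with the same cb-norm to $R_n\oplus_\infty C_n$, with values in $B(L_2(Q))$, and restrict the extension to the two summands. This gives
$$y_j=y_j'+y_j''\quad\text{with}\quad\|y'\|_R\le\vp\sqrt n,\quad\|y''\|_C\le\vp\sqrt n.$$
On the other side we have, for $1\le j\le n$,
$$J^{d-3^j}=\sum_{l,m\ge0,\ l+m=3^j}e_{d-m,l}=a_j+b_j,$$
where $a_j$ collects the terms with $m>l$ and $b_j$ those with $m<l$. The intervals $(3^j/2,3^j]$ are disjoint, so $\|a\|_R\le1$ and $\|b\|_C\le1$. Let
$$Y=\frac1{\vp\sqrt n}\sum a_j\otimes y_j,\qquad Y'=\frac1{\vp\sqrt n}\sum J^{d-3^j}\otimes y_j'.$$
Since $A$ is commutative, $J$ commutes with $\sigma(A)$, so $Y'$ commutes with $\pi(A)$. Also
$$\vp\sqrt n\,(Y-Y')=\sum a_j\otimes y_j''-\sum b_j\otimes y_j',$$
whence $\|Y-Y'\|\le2$. By \eqref{up} this proves the first half of \eqref{goal}.

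Let $S\in M_2(B(H)\vt Q)$ be such that $Su_t(.)S^{-1}$ is contractive. Taking weak* limits, we find that $C=STS^{-1}$ is a contraction, where
$$T=\begin{pmatrix}J&t[J,Y]\\0&J\end{pmatrix}.$$
We claim that for any polynomial $f(z)=\sum_{k\ge0}f_kz^k$ with coefficients in $Q'$,
\begin{equation}\label{vn}
\Big\|\sum f_kT^k\Big\|\le\|S\|\|S^{-1}\|\sup_{|z|=1}\|f(z)\|.
\end{equation}
Indeed, for $0<\rho<1$ the Poisson kernel $P(z)=\re\,[(1+\rho\bar zC)(1-\rho\bar zC)^{-1}]$ is positive, has mean $1$ on the circle and commutes with $Q'$. The mean of $P(z)^{1/2}f(z)P(z)^{1/2}$ is $\sum f_k\rho^kC^k$. Hence $\|\sum f_kC^k\|\le\sup\|f\|$, and \eqref{vn} follows since $S$ commutes with $Q'$.

To choose $f$ we use Fournier's construction \cite{Fo}. Let $v_j\in Q'$ be right multiplication by $y_j^*$. Let $f$ be the $(1,2)$ entry of $U_nU_{n-1}\cdots U_1$, where
$$U_j(z)=\begin{pmatrix}1&n^{-1/2}v_jz^{3^j}\\-n^{-1/2}v_j^*z^{-3^j}&1\end{pmatrix}.$$
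On the circle $U_j^*U_j=1+1/n$, so $\sup\|f\|\le2$. The exponents in $f$ are the alternating sums $3^{j_1}-3^{j_2}+\cdots$ of odd length with $j_1>j_2>\cdots$. They are positive and distinct. Thus $f$ is a polynomial, and $f_{3^j}=n^{-1/2}v_j$.

The upper right corner of $T^k$ is $t[J^k,Y]$. It vanishes for $k>d$. For $k\le d$ its $(d,0)$ entry is $t(Y_{d-k,0}-Y_{d,k})$. This equals $t(\vp\sqrt n)^{-1}y_j$ if $k=3^j$ with $1\le j\le n$, and $0$ otherwise. So the corresponding entry of $\sum f_kT^k$ is $t(\vp n)^{-1}\sum v_jy_j$. Each $v_jy_j$ fixes the trace vector, so this entry has norm $t/\vp$. Now \eqref{vn} gives the second half of \eqref{goal}.
\end{proof}

\subsection*{Non-nuclear domains}

For a general non-nuclear domain we only have a spectral gap on each side, and we first make it nearly optimal. The next lemma is a version of the wide replacement product of Ben-Aroya and Ta-Shma \cite{BT}, whose operator valued form is in \cite{JMRW}. We include a proof.

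\begin{lem}\label{zz}
For any $\eta>0$ there are integers $k\ge2$ and $m\ge1$ such that, for any expanding $Q$, there are unitaries $x_1,\dots,x_k\in M_m(Q)$ with $3\lambda(x)\le k^{-1/2+\eta}$.
\end{lem}

\begin{proof}
Fix $p\geq 1$ with $p/(2p+2)>1/2-\eta$, and let $d$ be large. Let $r$ be minimal with $\lambda_0^r\le d^{-p}$. Index the products of length $r$ as $(y_a)_{a\in\Gamma}$, where $\Gamma=\Z/5^r\Z$. Let $G=\Gamma^p$, so that $\log|G|=O(\log d)$. By Hoeffding's inequality and a union bound, there are $\gamma_1,\dots,\gamma_d\in G$ such that every non-trivial character $\chi$ of $G$ satisfies
$$\Big|\frac1d\sum\chi(\gamma_i)\Big|\le\beta,\qquad\text{where }\beta=O\big(\sqrt{(\log d)/d}\,\big).$$
Let $T_i$ be translation by $\gamma_i$ on $\ell_2(G)$, and let $D_l=\sum_{g\in G}e_{gg}\otimes y_{g_l}$ for $1\le l\le p$. Our family consists of the $k=d^{p+1}$ unitaries
$$x=T_{i_p}D_pT_{i_{p-1}}\cdots D_1T_{i_0}\in M_{|G|}(Q).$$

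For $b\in G$, the average of the $x\otimes\bar x$ preserves the vector valued functions supported by $\{(g,g+b)\mid g\in G\}$. Identifying this set with $G$, the average acts there as $\mathsf T\mathsf D_p\mathsf T\cdots\mathsf D_1\mathsf T$. Here $\mathsf T=d^{-1}\sum T_i$, and $\mathsf D_l$ is multiplication by the function $g\mapsto y_{g_l}\otimes\bar y_{g_l+b_l}$. The mean of this function has norm at most $d^{-p}$ by \eqref{cs}.

Write $\mathsf T=\mathsf P+\mathsf R$, where $\mathsf P$ projects onto the constants and $\|\mathsf R\|\le\beta\leq 1$. For $i<j$ we have
$$\|\mathsf P\mathsf D_j\mathsf T\cdots\mathsf T\mathsf D_{i+1}\mathsf P\|\le d^{-p}.$$
Indeed, once the intermediate translations are fixed, the factors depend on different coordinates of $g$, so the mean of their product is the product of their means. Now expand each $\mathsf T$, and group the terms according to the first and last occurrences of $\mathsf P$. We obtain
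$$\lambda(x)\le(p+2)\beta^p+(p+1)^2d^{-p}=d^{-p/2+o(1)},$$
which suffices for large $d$.
\end{proof}

The key estimate in the next lemma, namely \eqref{unc}, is an uncertainty principle. We prove it by interpolation, in the manner of Maassen and Uffink \cite{MU}. It is related to the entropic inequality with two observers in \cite{Be}.

\begin{lem}\label{two}
Let $n\ge1$, and let $k,m$ be given by Lemma~\ref{zz} for $\eta=1/(20n)$. For $r=1,2$ let $Q_r$ be expanding, and let $P_r=M_m(Q_r)$ be realized as a von Neumann algebra on a separable Hilbert space $H_r$. There are
$$Y\in M_k\otimes B(H_1)\otimes P_2,\qquad Y'\in M_k\otimes P_1\otimes B(H_2)$$
such that $\|Y-Y'\|\le3$ and $\dist(Y',M_k\otimes P_1\vt P_2)\ge n/4$.
\end{lem}

\begin{proof}
Let $\mu=k^{-1/2+\eta}$. We begin with one of the two algebras and its unitaries $x_1,\dots,x_k$. The map $\Psi(\xi)=k^{-1}\sum(x_i\xi x_i^*+x_i^*\xi x_i)$ has norm at most $2\mu/3$ on the Hilbert--Schmidt operators. Take a positive injective Hilbert--Schmidt operator $h_0$, and let $h=\sum_{l\ge0}\mu^{-l}\Psi^l(h_0)$. Then $\Psi(h)\le\mu h$.

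Define $x_i(z)=h^zx_ih^{-z}$ as a matrix in an eigenbasis of $h$. It is unitary when $\re z=0$, and
\begin{equation}\label{strip}
\|x(z)\|_C^2\le k\mu\ \text{ if }\re z=\tfrac12,\qquad\|x(z)\|_R^2\le k\mu\ \text{ if }\re z=-\tfrac12.
\end{equation}
By the three lines lemma, applied to finite submatrices, $x_i(z)$ is bounded on the strip $|\re z|\le1/2$ and analytic inside it.

We use the following observation. Suppose that such an analytic function $G$ takes isometric values on the imaginary axis, and that $\|G(z)\|^2\le k^\gamma$ when $\re z=1/2$. Then $G(0)^*G'(0)$ is self-adjoint and
\begin{equation}\label{der}
G(0)^*G'(0)\le\gamma\log k.
\end{equation}
To see this, differentiate at $t=0$ the identity $G(it)^*G(it)=1$ and the three lines inequality $G(t)^*G(t)\le k^{2\gamma t}$, valid for $0\le t\le1/2$.

Let $a_i=-x_i^*x_i'(0)/\log k$. Apply \eqref{der} to $x_i(\pm z)$, to the column with entries $k^{-1/2}x_i(z)$, and to the column with entries $k^{-1/2}x_i(-\bar z)^*$. We get respectively
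\begin{equation}\label{drift}
-1\le a_i\le1,\qquad\frac1k\sum a_i\ge\frac12-\eta,\qquad\frac1k\sum x_ia_ix_i^*\le-\frac12+\eta.
\end{equation}

Do this in both algebras, and denote the results by $x_{r,i}$ and $a_{r,i}$. On $\CC^k\otimes H_1\otimes H_2$ let
$$D_r(z)=\sum e_{ii}\otimes x_{r,i}(z),\qquad\Delta_r=\sum e_{ii}\otimes a_{r,i},\qquad V_r=FD_r(0),$$
where $F\in M_k$ is the unitary Fourier matrix. Consider $G(z)=D_1(z)FD_2(-z)$. For $\re z=1/2$ and unit vectors $\xi=(\xi_j)$, $\zeta=(\zeta_i)$, Cauchy--Schwarz and \eqref{strip} give
$$|\langle G(z)\xi,\zeta\rangle|\le k^{-1/2}\sum_{i,j}\|(x_{1,i}(z)\otimes1)\xi_j\|\,\|(1\otimes x_{2,j}(-z)^*)\zeta_i\|\le k^{1/2}\mu=k^\eta.$$
Moreover $G(0)^*G'(0)=(\Delta_2-V_2^*\Delta_1V_2)\log k$. By \eqref{der} and by symmetry,
\begin{equation}\label{unc}
\Delta_2\le V_2^*\Delta_1V_2+2\eta,\qquad\Delta_1\le V_1^*\Delta_2V_1+2\eta.
\end{equation}

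Read the indices of $\Delta$ and $V$ modulo $2$. For $1\le l\le2n$ let
$$W_0=1,\qquad W_l=V_lW_{l-1},\qquad X_l=W_{l-1}^*\Delta_lW_{l-1}.$$
Then $\|X_l\|\le1$, and $X_l\le X_{l+1}+2\eta$ by \eqref{unc}. Let
$$Y=X_1+X_3+\dots+X_{2n-1},\qquad Y'=X_2+X_4+\dots+X_{2n}.$$
These belong to the required algebras. Pairing consecutive terms in the two possible ways gives $Y-Y'\le2n\eta$ and $Y'-Y\le X_{2n}-X_1+2n\eta$. Hence $\|Y-Y'\|\le3$.

Let $\omega_r$ be a normal state on $B(H_r)$ extending the trace of $P_r$. Let $\omega=\tr\otimes\,\omega_1\otimes\omega_2$, where $\tr$ is the normalized trace, and let $\omega'=\omega(W_{2n}\,.\,W_{2n}^*)$. These two states agree on $M_k\otimes P_1\vt P_2$, since this algebra contains $W_{2n}$ and $\omega$ is tracial on it. By \eqref{drift},
$$\omega(X_1)\ge\tfrac12-\eta,\qquad\omega'(X_{2n})=\omega(V_2\Delta_2V_2^*)\le-\tfrac12+\eta.$$
Since $X_l\le X_{l+1}+2\eta$, it follows that $\omega(X_l)\ge1/4$ and $\omega'(X_l)\le-1/4$ for all $l$. Thus $(\omega-\omega')(Y')\ge n/2$, which gives the distance estimate.
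\end{proof}

Conditional expectations are not assumed normal in what follows.

\begin{pro}\label{p3}
Let $\sigma$ be a representation of a $C^*$-algebra $A$ on a separable Hilbert space. Assume that there is a conditional expectation from $\sigma(A)'$ onto an expanding von Neumann subalgebra $Q_1$. Let $K>1$ and $1\le L<\infty$. Then for any expanding $Q_2$ there is a homomorphism $u:A\to B(\ell_2)\vt Q_2$ with $\|u\|_{cb}\le K$ and $s(u)=L$.
\end{pro}

\begin{proof}
We use Lemma~\ref{two}, taking for $H_1$ the space of $\sigma_1=1_m\otimes\sigma$. Let $\cl M=M_k\otimes B(H_1)\vt P_2$ and $\pi=1\otimes\sigma_1\otimes1$. Then $M_2(\cl M)\simeq B(\ell_2)\vt Q_2$, and \eqref{up} gives $\|u_t\|_{cb}\le1+6t$.

Let $\cl R=\pi(A)'\cap\cl M$. Applying the given expectation to matrix entries yields a conditional expectation from $\pi(A)'$ onto $M_k\otimes P_1\vt B(H_2)$. It fixes $Y'$. Being a bimodule map over $1\otimes1\otimes P_2'$, it sends $\cl R$ into $M_k\otimes P_1\vt P_2$. Hence $\dist(Y',\cl R)\ge n/4$ and $\dist(Y,\cl R)\ge n/4-3$.

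Suppose that $Su_t(.)S^{-1}$ is a $*$-homomorphism, with $S\in M_2(\cl M)$ and $1\le h=S^*S\le c$. Then $hu_t(a)=u_t(a^*)^*h$. The first row of this identity says that $h_{11}$ commutes with $\pi(A)$ and that
$$t[\pi(a),Y]=[\pi(a),h_{11}^{-1}h_{12}].$$
So $tY-h_{11}^{-1}h_{12}\in\cl R$, while $\|h_{11}^{-1}h_{12}\|\le c$. Therefore $s(u_t)^2\ge t(n/4-3)$. If $n$ is large enough, some $t\le(K-1)/6$ gives $s(u_t)=L$.
\end{proof}

\section{Placing the examples in a given von Neumann algebra}\label{s2}

If $N$ is finite, the algebra $Q$ must sit in a corner whose size depends on the number of unitaries used. So we need a bound on this number that holds in all corners. We obtain it by making Popa's proof that injectivity implies hyperfiniteness \cite{Po1} quantitative, and adding one unitary at a time. An induction of this type, without estimates, appears in \cite{Ok}. Quantum expanders are used for a related purpose in \cite[\S5]{Ro}.

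We rely on three known facts.
\begin{itemize}
\item[(a)] (Hastings \cite{Has}) There is a constant $C$ such that every $M_m$ contains unitaries $V_1,V_2$ with $\|a-\tr(a)1\|_2^2\le C\sum_i\|[V_i,a]\|_2^2$ for all $a\in M_m$.
\item[(b)] (Connes \cite[\S1.2]{Co}) If $\zeta,\zeta'$ are positive Hilbert--Schmidt operators and $\chi_t$ is the indicator of $(\sqrt t,\infty)$, then
$\int_0^\infty\|\chi_t(\zeta)-\chi_t(\zeta')\|_{HS}^2\,dt\le\|\zeta-\zeta'\|_{HS}\|\zeta+\zeta'\|_{HS}$.
\item[(c)] (Popa's local quantization \cite[Appendix A.1]{Po2}) Given a finite subset of a II$_1$ factor and $\theta>0$, there is a projection $q$ with $0<\tau(q)\le\theta$ and $\|qxq-\tau(x)q\|_2\le\theta\|q\|_2$ for all $x$ in the subset.
\end{itemize}

\begin{lem}\label{five}
There is an absolute constant $\lambda_0<1$ such that every finite non-injective von Neumann algebra $M$ has a non-zero corner $eMe$ with a conditional expectation onto an expanding subalgebra.
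\end{lem}

\begin{proof}
Let $\delta=1/10$. In Steps 1 to 4 we assume that $M$ is a II$_1$ factor in which any five unitaries of any non-zero corner satisfy $\lambda>\lambda_0$. We will show that then $\lambda=1$ for every finite family of unitaries in $M$.

Suppose that $M=M_m\otimes N$, and let $a_1,a_2\in M$ be self-adjoint contractions. Let $(x_j)$ be the list of their coefficients in a self-adjoint orthonormal basis of $(M_m,\tr)$. The $x_j$ are self-adjoint elements of $N$.

\emph{Step 1.} We find a projection $P$ on $L_2(N)$, of finite rank $\nu\ge1$, such that
\begin{equation}\label{fol}
\sum\nolimits_j\|(1-P)x_jP\|_{HS}^2<\delta\nu.
\end{equation}
Let $M$ act on $\CC^m\otimes L_2(N)$. Let $w_1,w_2\in M$ be unitaries with real parts $a_1,a_2$. Apply the assumption to $1,V_1\otimes1,V_2\otimes1,w_1,w_2$. We obtain a unit Hilbert--Schmidt operator $\xi$ whose five conjugates have a sum of norm $>5\lambda_0$. Each conjugate is then within $\eta=5(1-\lambda_0^2)^{1/2}$ of $\xi$.

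The implicit constants in the rest of this step are absolute. The inequality in (a) extends to Hilbert space coefficients, so $\xi$ is within $O(\eta)$ of a unit vector of the form $1\otimes\xi_0$. Let $\zeta=1\otimes|\xi_0|$. By the Powers--St{\o}rmer inequality,
$$\|w_i\zeta w_i^*-\zeta\|_{HS}^2\le\|w_i\zeta^2w_i^*-\zeta^2\|_1=O(\eta).$$
Since $\int_0^\infty\|\chi_t(\zeta)\|_{HS}^2dt=1$, (b) provides a non-zero finite rank spectral projection $1\otimes P$ of $\zeta$ with
$$\sum\nolimits_i\|[a_i,1\otimes P]\|_{HS}^2\le\sum\nolimits_i\|[w_i,1\otimes P]\|_{HS}^2\le O(\sqrt\eta)\,m\nu.$$
The left side equals $m\sum_j\|[x_j,P]\|_{HS}^2$. We now fix $\lambda_0$ so close to $1$ that this implies \eqref{fol}.

\emph{Step 2.} For any non-zero projection $e\in N$, we find a matrix algebra $B\subset eNe$ with unit $f\neq0$, and elements $b_j\in B$, such that
\begin{equation}\label{loc}
\sum\nolimits_j\|ex_jf-b_j\|_2^2<\delta\tau(f).
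\end{equation}
Compressing by $1\otimes e$, we may assume $e=1$. After a small perturbation, the range of $P$ has an orthonormal basis in $N$, which we write as a row $\gamma=(\gamma_1,\dots,\gamma_\nu)$. Let $X_j\in M_\nu$ be the matrix of $Px_jP$, and let $z_j=x_j\gamma-\gamma X_j$. Then \eqref{fol} reads $\sum\|z_j\|_2^2<\delta\nu$, where the squared $2$-norm of a matrix over $N$ is the sum of those of its entries.

Apply (c) to the entries of $\gamma^*\gamma$ and of the $z_j^*z_j$. As $\theta\to0$,
$$\|z_jq\|_2^2=(\|z_j\|_2^2+o(1))\tau(q),\qquad\|(\gamma q)^*(\gamma q)-1_\nu\otimes q\|_2=o(\|q\|_2).$$
When $\nu\tau(q)\le1$, the polar part of $\gamma q$ extends to a row $w$ with $w^*w=1_\nu\otimes q$. Then $\|w-\gamma q\|_2=o(\|q\|_2)$. So for small $\theta$ we have $\sum\|x_jw-wX_j\|_2^2<\delta\nu\tau(q)$. This is \eqref{loc} with $B=wM_\nu w^*$, $f=ww^*$ and $b_j=wX_jw^*$.

\emph{Step 3.} We find a matrix subalgebra $B\subset N$ containing $1$ such that
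\begin{equation}\label{glob}
\sum\nolimits_j\dist_2(x_j,B)^2<3\delta.
\end{equation}
Consider families of matrix algebras in $N$ with mutually orthogonal units. For such a family let $1-e$ be the sum of the units, and let $\cl E$ be the orthogonal projection of $L_2(N)$ onto the closed span of the family. By Zorn's lemma there is a family that is maximal subject to
$$\sum\nolimits_j\|x_j-ex_je-\cl E x_j\|_2^2\le2\delta\,\tau(1-e).$$
If $e\ne0$, add the algebra given by Step 2. This changes the $j$-th error by an element of $eNe$, which is orthogonal to the previous error. The squared norm of the change is at most
$$2\|(e-f)x_jf\|_2^2+\|fx_jf-b_j\|_2^2\le2\|ex_jf-b_j\|_2^2.$$
By \eqref{loc} this contradicts maximality. So $e=0$. Now keep a large finite number of the algebras, and shrink their matrix units slightly so that the minimal projections have rational traces. The resulting algebra lies in a matrix subalgebra of $N$ containing $1$, and \eqref{glob} follows.

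\emph{Step 4.} Let $v_1,\dots,v_k$ be unitaries in $M$. Apply Step 3 to the real and imaginary parts of $v_1$, then of $v_2$, and so on. Each time, take for $M_m$ the matrix algebra already constructed and enlarge it to $M_m\otimes B$. The algebras increase, so the errors do not accumulate. We end with a matrix subalgebra $B\subset M$ such that $\|E_B(v_i)\|_2^2>1-3\delta$ for all $i$, where $E_B$ is the trace preserving expectation. If $P_B$ is the projection of $L_2(M)$ onto $B$, then
$$\langle v_iP_Bv_i^*,P_B\rangle_{HS}=\|E_B(v_i)\|_2^2\,\|P_B\|_{HS}^2.$$
Hence $\lambda(v)\ge1/2$. Applying this to the products of length $r$ and letting $r\to\infty$, we get $\lambda(v)=1$.

\emph{Step 5.} Now let $M$ be any finite non-injective algebra. By \cite[Lemma 2.2]{Ha3}, some non-zero central summand of $M$ contains unitaries $v_1,\dots,v_k$ with $\lambda(v)<1$. We may assume that this summand has a faithful normal tracial state. The algebra generated by the $v_i$ has a separable predual. Write it as a direct integral of finite factors.

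In almost every fibre we have $\lambda(v(\omega))<1$. So the fibre is of type II$_1$, and by Step 4 one of its non-zero corners contains five unitaries $y_i(\omega)$ with $\|\sum y_i(\omega)\otimes\overline{y_i(\omega)}\|\le5\lambda_0$. This condition is Borel for the strong* topology, so the corner and the unitaries can be selected measurably. By \eqref{cs}, $\|\sum y_i(\omega)\otimes\overline{y_i(\omega')}\|\le5\lambda_0$ for almost all $(\omega,\omega')$. Thus the $y_i$ are unitaries of a corner $eMe$, with $\lambda(y)\le\lambda_0$. They generate an expanding algebra, which is the range of a trace preserving expectation on $eMe$.
\end{proof}

\begin{pro}\label{place}
Let $N$ be non-injective and let $(H_j)_{j\ge0}$ be non-zero separable Hilbert spaces. Assume that $N$ is properly infinite or that all the $H_j$ are finite dimensional. Then there are mutually orthogonal projections $e_j\in N$ and expanding algebras $Q_j$ such that $e_jNe_j$ has a conditional expectation onto a von Neumann subalgebra isomorphic to $B(H_j)\vt Q_j$.

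If $N$ is properly infinite, we can also arrange that the corner defined by $1-\sum e_j$ is zero or contains $B(\ell_2)$ unitally.
\end{pro}

\begin{proof}
Passing to a central summand, we may assume that $N$ is finite or properly infinite.

Let $N$ be finite. After removing its largest injective central summand, all its non-zero corners are non-injective and of type II$_1$. Choose mutually orthogonal non-zero projections $f_j$, write $f_jNf_j=B(H_j)\otimes N_j$, and apply Lemma~\ref{five} to each $N_j$.

Let $N$ be properly infinite. Then $N\simeq B(\ell_2)\vt\widetilde N$ with $\widetilde N=N\vt B(L_2(\mathbb R))$. The continuous core $c(N)$ is semifinite and is the fixed point algebra of an action of $\mathbb R$ on $\widetilde N$. Also $N$ is the fixed point algebra of the dual action on $c(N)$; see \cite[Ch.~X and XII]{Ta}. Averaging with an invariant mean gives conditional expectations $\widetilde N\to c(N)$ and $c(N)\to N$. The second one shows that $c(N)$ is not injective, so it has a finite non-injective corner.

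By the finite case there are mutually orthogonal projections $f_j\in c(N)$ and expectations from $f_jc(N)f_j$, hence from $f_j\widetilde Nf_j$, onto expanding algebras $Q_j$. Take $e_j=1\otimes f_j$. Then $e_jNe_j$ has an expectation onto $B(\ell_2)\vt Q_j$. The latter has one onto a copy of $B(H_j)\vt Q_j$, because $\ell_2\simeq\ell_2\otimes H_j$.
\end{proof}

\section{The cb-norm and strong similarity}\label{s3}

\begin{lem}\label{elem}
Let $u:A\to N$ be a c.b. homomorphism.
\begin{itemize}
\item[{\rm(i)}] If $s(u)<\infty$, the infimum defining it is attained.
\item[{\rm(ii)}] If $u(A)\subset N_0\subset N$ and there is a conditional expectation from $N$ onto the von Neumann subalgebra $N_0$, then $s(u)$ is the same in $N_0$ and in $N$.
\item[{\rm(iii)}] If $u=\oplus u_j$ with $u_j:A\to e_jNe_j$ and $\sum e_j=1$, then $\|u\|_{cb}=\sup\|u_j\|_{cb}$ and $s(u)=\sup s(u_j)$.
\end{itemize}
\end{lem}

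\begin{proof}
Writing $h=S^*S$, we see that $s(u)^2$ is the infimum of the numbers $c$ for which some $h\in N$ satisfies $1\le h\le c$ and
$$(Id\otimes u)(a)^*\,(1\otimes h)\,(Id\otimes u)(a)\le1\otimes h$$
for all $n$ and all contractions $a\in M_n(A)$. These inequalities are preserved by weak* limits, by the expectation in (ii), and by the compressions and direct sums in (iii).
\end{proof}

For completeness we recall the proof of the known upper bound \cite{VZ,Bu,Ch,Ha2}.

\begin{lem}\label{sq}
Let $u:A\to N$ be a c.b. homomorphism on a $C^*$-algebra. If $N$ is finite or $A$ is nuclear, then $s(u)\le\|u\|^2$.
\end{lem}

\begin{proof}
Let $K=\|u\|$. It suffices to find $h\in N$ with $K^{-2}\le h\le K^2$ and $hu(a)=u(a^*)^*h$ for all $a$.

If $N$ is finite, Lemma~\ref{elem}(iii) lets us assume that it has a faithful normal tracial state. The maps $h\mapsto u(g)^*hu(g)$, for $g$ unitary in $A$, form a uniformly bounded group on $L_2(N)$. By Ryll-Nardzewski's theorem they have a common fixed point $h$ in the closed convex hull of the orbit of $1$.

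If $A$ is nuclear, by \cite[Th.~3.1]{Ha2} it has an approximate diagonal made of convex combinations $\sum\theta_ia_i^*\otimes a_i$ with $\|a_i\|\le1$. Let $h$ be a weak* cluster point of the operators $\sum\theta_iu(a_i)^*u(a_i)$. Then $h\le K^2$ and $hu(a)=u(a^*)^*h$. Moreover
$$\|\xi\|^2=\lim\sum\theta_i\langle u(a_i)\xi,u(a_i^*)^*\xi\rangle\le K\langle h\xi,\xi\rangle^{1/2}\|\xi\|,$$
so $h\ge K^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tA} and \ref{tB}]
In each case, the inclusion of $\Sigma(A,N)$ in the announced set is trivial or follows from the two lemmas. On an injective summand we have $s(u)=\|u\|_{cb}$ by Lemma~\ref{elem}(ii) and \cite{Pa}.

Conversely, the point $(1,1)$ is obtained from a character in Theorem~\ref{tA}, and from a completely contractive representation on $\ell_2$ in Theorem~\ref{tB}. Let $(K,L)$ be another point of the announced set. Choose numbers $1\le L_j<L$ ($j\ge1$) increasing to $L$. We claim that there are separable spaces $H_j$ such that, for any expanding algebras $Q_j$, there are homomorphisms
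$$u_j:A\to B(H_j)\vt Q_j\quad\text{with}\quad\|u_j\|_{cb}\le K,\quad s(u_j)=L_j.$$
\begin{itemize}
\item When the announced set is $\Sigma_2$, use Proposition~\ref{p1}. For $C^*(\F_n)$, $1\le n\le\infty$, let $\sigma$ send every generator to the same unitary of $M_k$ with $k$ distinct eigenvalues. The $H_j$ are then finite dimensional. In Theorem~\ref{tB} let $\sigma$ be a faithful representation on $\ell_2$.
\item For the disc algebra use Proposition~\ref{p2} with $\sigma(f)=f(J)$. Again the $H_j$ are finite dimensional. For any other uniform algebra that is not a $C^*$-algebra, the required $\sigma$ is constructed in the Appendix.
\item Let $A$ be a separable non-nuclear $C^*$-algebra and $N$ properly infinite. Since $A^{**}$ is not injective \cite{CE}, some cyclic representation of $A$ has a non-injective commutant. Its countable multiple acts on a separable space and has a properly infinite non-injective commutant. By Proposition~\ref{place}, applied to this commutant with one dimensional spaces, some subrepresentation satisfies the hypothesis of Proposition~\ref{p3}.
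\end{itemize}
We also need a homomorphism $u_0:A\to B(H_0)$ with $\|u_0\|_{cb}=K$. For this take in \eqref{tri} any $\pi$ with non-scalar range and any $Y$ not commuting with it, and adjust $t$. The space $H_0$ can be taken separable, and finite dimensional in Theorem~\ref{tA}. By \cite{Pa}, $s(u_0)=K$.

Now apply Proposition~\ref{place} to $N$ and $(H_j)_{j\ge0}$, and view each $u_j$ as a map into $e_jNe_j$. On the remaining corner use a completely contractive homomorphism, chosen as for the point $(1,1)$. By Lemma~\ref{elem}, the direct sum $u:A\to N$ satisfies $\|u\|_{cb}=K$ and $s(u)=\max(K,L)=L$.

This covers everything except the last case of Theorem~\ref{tA}(iii). There we apply Theorem~\ref{tB} to the properly infinite summand of $N$, and use a character on the finite summand.
\end{proof}

We turn to liftings. The inequality $s(u)\le\|\hat u\|_{cb}$ below comes from \cite{P}.

\begin{cor}\label{lift}
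Let $A$ be $A(\DD)$ or $C^*(\F_n)$ with $1\le n\le\infty$. Let $N=B/I$ be a non-injective von Neumann algebra, where $B$ is a unital $C^*$-algebra with the WEP. For any c.b. homomorphism $u:A\to N$,
$$\inf\{\|\hat u\|_{cb}\mid\hat u:A\to B\text{ a linear lifting of }u\}=s(u).$$
Thus Theorem~\ref{tA} also gives all the possible lifting constants. In particular, for each $K>1$ there is a homomorphism $A(\DD)\to N$ of cb-norm $K$ that has no c.b. lifting.
\end{cor}

\begin{proof}
By Kirchberg's theorem, the minimal and maximal norms agree on $C^*(\F_\infty)\otimes B$. As in the proof of \cite[Cor.~1.4]{P}, this gives $\|u\|_{mb}\le\|\hat u\|_{cb}$. Moreover $s(u)\le\|u\|_{mb}$ by \cite[Th.~2.2 and 2.3]{P}.

Conversely, if $s(u)<\infty$, write $u=h^{-1/2}\pi(.)h^{1/2}$ with $\pi$ completely contractive, $h\in N$ and $1\le h\le s(u)^2$. We can lift $h$ with the same bounds. Contractions lift to contractions. The unitaries of $N$ are exponentials, so they lift to unitaries. Hence $\pi$ lifts to a completely contractive homomorphism, and $u$ lifts to a homomorphism of cb-norm at most $s(u)$.
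\end{proof}

\begin{rem}
For finite non-injective $N$, the proof gives $\Sigma(A,N)=\Sigma_2$ for every $C^*$-algebra $A$ that has a character and finite dimensional quotients of arbitrarily large dimension. We do not determine $\Sigma(A,N)$ for an arbitrary finite $N$ and an arbitrary domain, such as the CAR algebra. Finite dimensional domains are not treated either.
\end{rem}

\bigskip
\centerline{\bf Appendix}
\medskip

Let $A\ne C(X)$ be a separable uniform algebra on a compact space $X$. For each $d$ we construct a homomorphism $\sigma$ as in Proposition~\ref{p2}, with $E$ separable. The idea of producing an inner function from an extremal problem in an arbitrary proper uniform algebra is due to Kislyakov \cite{Ki}. We give the details in the form that we need.

Let $\mu$ be an extreme point of the unit ball of $A^\perp$, and let $\cl A$ be the weak* closure of $A$ in $L_\infty(|\mu|)$. If $p\in\cl A$ is idempotent, both $p\mu$ and $(1-p)\mu$ annihilate $A$. So $p=0$ or $p=1$ by extremality.

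By the Stone--Weierstrass theorem and polarization, there is $f\in A$ with $\int|f|^2d\mu\ne0$. The image of $\mu$ under $f$ is then a non-zero compactly supported measure in the plane. Its Cauchy transform converges absolutely almost everywhere, and does not vanish almost everywhere. So there are $z_1\ne z_2$ such that each $(f-z_i)^{-1}\mu$ is a finite measure with non-zero total mass. This measure annihilates the ideal $I_i=(f-z_i)A$. Hence the weak* closure $\overline{I_i}\subset\cl A$ does not contain $1$.

Let $\cl G=\{g\in I_1\mid1-g\in I_2\}$. It contains $(f-z_1)/(z_2-z_1)$ and is a coset of $I_1\cap I_2$. We claim that
$$\rho=\inf\{\|g\|\mid g\in\cl G\}>1.$$
Otherwise there is $g\in\overline{I_1}$ with $\|g\|_\infty\le1$ and $1-g\in\overline{I_2}$. The Ces\`aro means of $g,g^2,\dots$ converge boundedly almost everywhere to the indicator $p$ of $\{g=1\}$. Then $p\in\overline{I_1}$ and $1-p\in\overline{I_2}$, which is impossible since $p$ is $0$ or $1$.

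By the Hahn--Banach theorem there is a measure $\nu$ of norm $1$ that annihilates $I_1\cap I_2$ and satisfies $\int g\,d\nu=\rho$ for $g\in\cl G$. Let $m=|\nu|$. Take $g_n\in\cl G$ with $\|g_n\|\to\rho$, and let $F$ be a weak* cluster point of $g_n/\|g_n\|$ in $L_\infty(m)$. Then $\int F\,d\nu=1$, so $|F|=1$ almost everywhere and $F\nu=m$. Since $g_nI_2\subset I_1\cap I_2$, the measure $m$ annihilates $I_2$. Since $(1-g_n)A\subset I_2$, it follows that
$$\int Fa\,dm=\rho^{-1}\int a\,dm\qquad(a\in A).$$

Let $H^2$ be the closure of $A$ in $L_2(m)$, and let $V$ be multiplication by $F$ on $H^2$. It is an isometry, and the last identity says that $V^*1=\rho^{-1}1$. So $V$ is not unitary, and $E=\ker V^*\ne0$. The subspace $V^{d+1}H^2$ is invariant under $A$. Therefore compression to
$$H=H^2\ominus V^{d+1}H^2=E\oplus VE\oplus\dots\oplus V^dE\simeq\CC^{d+1}\otimes E$$
defines a completely contractive homomorphism $\sigma:A\to B(H)$. The compression of $V$ is $J\otimes1$. It is a weak* cluster point of $\sigma(g_n/\|g_n\|)$, as required.

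\end{document}
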